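\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}

\begin{document}

\title[Linearization of compatible maps]{Linearization of idempotent compatible maps and of consistent systems on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational $3D$-compatible maps whose two outputs coincide and whose companion maps are birational. The fields have any number of components, and the maps depend rationally on parameters. We prove that a Cole--Hopf substitution with values in a linear algebraic group turns the lattice equations of every such map into a triangular system with linear diagonal blocks. As a consequence, degrees grow at most linearly. For one component the complete list consists of the discrete Burgers map and two linear families.
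\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that, for a parametric family of three-point lattice equations, consistency around the cube implies linearizability. The basic example is the discrete Burgers equation \cite{LRB,CZZ,Zhang}
\begin{equation}\label{burgers}
(\phi_{12}+p)(\phi_2+q)=(\phi_{12}+q)(\phi_1+p),
\end{equation}
where subscripts denote shifts. The Cole--Hopf substitution $\chi=(\phi_1+p)\chi_1=(\phi_2+q)\chi_2$ turns it into $\chi_2-\chi_1=(p-q)\chi_{12}$.

Kassotakis and Nieszporski \cite{KN} viewed \eqref{burgers} as a $3D$-compatible map $(x,y)\mapsto(u,v)$ with $u=v$. They classified the maps of this kind that are scalar and are defined by a separable function, and they linearized the resulting idempotent maps $Q_I,Q_{II},Q_{III}$ one by one. Here both restrictions are removed, and the linearization is deduced from compatibility itself. With several components it is in general triangular: each block of unknowns satisfies a linear equation whose source is a polynomial in the earlier blocks. A compatible system that already has this form is
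\begin{equation}\label{two}
(p-q)\alpha_{12}=p\alpha_2-q\alpha_1,\qquad
(p^2-q^2)\beta_{12}=p^2\beta_2-q^2\beta_1-(p-q)\alpha_{12}^2 .
\end{equation}

Scalar multilinear three-point equations that are linearized by a substitution of prescribed form were classified in \cite{SL}. In \cite{LR} it is shown that semi-continuous limits of scalar three-point equations fail a necessary condition for $S$-integrability. Multi-component Burgers equations have been constructed from linear ones in \cite{LRB,Svi,DMH}. Our Lax operators are read off from the map, as in \cite{BS,Nij,SV}; see also \cite{Et}. The way in which they produce algebraic groups goes back to Weil \cite{Weil} and is an instance of Hrushovski's group configuration \cite{Pillay}.

Section \ref{sec2} contains the linearization theorem for maps and the scalar classification. In Section \ref{sec3} we pass to the triangular lattice and bound the growth of degrees. Two propositions on the group generated by the Lax operators are proved in the appendices.

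\section{Three-point compatible maps}\label{sec2}

\subsection{Compatible maps and their Lax operators}

The fields lie in $X=\C^m$ and the parameters in $\PP=\C^\ell$. \emph{Generic} means outside a proper subvariety, and \emph{very general} means outside a countable union of them. Standard facts on linear algebraic groups are taken from \cite{Borel}.

\begin{definition}[Three-point maps]\label{def1}
Let $f_{ab}(x,y)\in X$ depend rationally on $x,y\in X$ and $a,b\in\PP$. The map $(x,y)\mapsto(u,v)$ with $u=v=f_{ab}(x,y)$ is a \emph{three-point map} if, for generic parameters,
\begin{enumerate}
\item its companion map $(u,y)\mapsto(x,v)$ is birational, that is, any two of $x,y,u$ are independent and determine the third rationally;
\item it is $3D$-compatible \cite{ABS}:
\[
f_{ab}\big(f_{ac}(x,z),f_{bc}(y,z)\big)=f_{ac}\big(f_{ab}(x,y),f_{bc}(y,z)\big)=f_{bc}\big(f_{ab}(x,y),f_{ac}(x,z)\big).
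\]
\end{enumerate}
\end{definition}

The map is idempotent if $f_{ab}(x,x)=x$. We do not assume this. Fix a symmetric dense open subset of $\PP^2$ on which $f_{ab}$ is defined and (1) holds. Its elements are called \emph{regular pairs}, and their entries \emph{regular parameters}. For regular $a$ and generic $x$, the \emph{Lax operator}
\[
L_a(x):(y,s)\mapsto\big(f_{as}(x,y),s\big)
\]
is a birational map of $X\times\PP$ that preserves the fibres $X\times\{s\}$. For a regular pair, the second equality in (2) gives
\begin{equation}\label{lax}
L_a(u)L_b(y)=L_b(u)L_a(x),\qquad u=f_{ab}(x,y).
\end{equation}
Thus $L_a(x)L_b(y)^{-1}=L_b(u)^{-1}L_a(u)$. The left side determines $x$ when $y$ is fixed, so the right side determines $u$. The same relation holds for $u=f_{ba}(y,x)$, and therefore $f_{ab}(x,y)=f_{ba}(y,x)$.

For a word $\ba=a_1\cdots a_d$ in regular parameters, of length $|\ba|=d$, put $L_\ba(x)=L_{a_1}(x_1)\cdots L_{a_d}(x_d)$. Let $S_\ba$ be the Zariski closure of this family in the Cremona group of $X\times\PP$.

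\begin{prop}\label{groups}
For each $d$ there is a connected linear algebraic group $H_d$ such that $S_\ba=gH_d$ for every word $\ba$ of length $d$ and every $g\in S_\ba$. The map $L_\ba:X^d\dashrightarrow S_\ba$ is birational. The generic orbits of $H_d$ on $(X\times\PP)^d$ have dimension $md$.
\end{prop}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

Write $\theta_g(h)=g^{-1}hg$. The Lie algebra $\fh_d$ of $H_d$ consists of rational vector fields tangent to the fibres. Let $|\ba|=d$, $|\bb|=e$ and $g\in S_\bb$. The birational morphism $S_\ba\times S_\bb\to S_{\ba\bb}$ is a translate of the product map $\theta_gH_d\times H_e\to H_{d+e}$. Hence both factors are subgroups of $H_{d+e}$, and
\begin{equation}\label{split}
\theta_gH_d\cap H_e=1,\qquad \fh_{d+e}=\theta_g\fh_d\oplus\fh_e .
\end{equation}
Put $K=\bigcup H_d$, $\fk=\bigcup\fh_d$ and $M_\ba=S_\ba K$. For $g\in M_\ba$ we have $Kg\subset gK=M_\ba$. By \eqref{lax}, $S_{ab}=S_{ba}$ for a regular pair.

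\begin{lemma}\label{filt}
Let $\theta=\theta_g$ with $g\in S_a$. Let $\fv'\subset\fv\subset\fk$ be $\theta$-stable subspaces, let $V=\fv/\fv'$, and let $V_d$ be the image of $\fv_d=\fv\cap\fh_d$.
\begin{enumerate}
\item For large $d$, $\theta$ induces bijections $V_d/V_{d-1}\to V_{d+1}/V_d$ and $V/V_d\to V/V_{d+1}$. In particular $\theta V$ has finite codimension.
\item $V$ has a largest finite-dimensional $\theta$-stable subspace $V_{\rm tor}$. If $V_{\rm tor}=0$, there is $k_0$ such that $V_d\cap\theta^eV=0$ for large $d$ and $e\ge d+k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{split}, $\theta$ maps $\fh_d/\fh_{d-1}$ bijectively onto $\fh_{d+1}/\fh_d$. So it maps $\fv_d/\fv_{d-1}$ injectively into $\fv_{d+1}/\fv_d$. These spaces have dimension at most $m$, so the maps are eventually bijective. The same holds for $\fv'$, and (1) follows.

Choose $d_0$ such that $\theta\xi\in V_{d+1}$ implies $\xi\in V_d$ for all $d\ge d_0$. Then every finite-dimensional stable subspace lies in $V_{d_0}$, so there is a largest one. The spaces $Z_j=\{\xi:\theta^j\xi\in V_{d_0}\}$ are finite-dimensional and decrease with $j$. They stabilize at some $Z_{k_0}$, which is $\theta$-stable and so vanishes if $V_{\rm tor}=0$. Finally, if $d\ge d_0$, $e\ge d+k_0$ and $\theta^e\xi\in V_d$, then $\xi\in Z_{e-d+d_0}\subset Z_{k_0}$.
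\end{proof}

\begin{prop}\label{finite}
Let $A$ be a finite set of regular parameters.
\begin{enumerate}
\item For large $d$ the unipotent radicals $U_d$ of $H_d$ form an increasing chain. Their union $U$ satisfies $\theta_gU\subset U$ for $g\in M_\ba$. The span $\fw$ of its Lie algebra $\fu$ over the field $F=\C(\PP)$ is finite-dimensional.
\item For very general $s$, the group generated by $K$ and the $S_a$, $a\in A$, acts on the fibre $X\times\{s\}$. Its image has a faithful finite-dimensional linear representation, which is algebraic on each $H_d$. The elements of $K$ that act trivially on the fibre lie in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\subsection{The linearization theorem}

\begin{definition}[Triangular maps]
A polynomial map between finite-dimensional graded spaces $E^1\oplus\dots\oplus E^r$ and $\tilde E^1\oplus\dots\oplus\tilde E^r$ is \emph{triangular} if its $i$-th component is
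\[
B^iw^i+\pi^i(w^1,\dots,w^{i-1})
\]
with $B^i$ linear. The $B^i$ are its \emph{diagonal blocks}.
\end{definition}

Triangular maps are closed under composition. If the diagonal blocks are injective, solving block by block gives a triangular left inverse. If they are bijective, it gives a triangular inverse.

Fix a finite set $A$ of at least two parameters, any two of which form a regular pair. They label the directions of a lattice $\Z^A$. Fix also $c\in A$ and elements $g_a\in S_a$. From now on words have letters in $A$, so $S_\ba$ and $M_\ba$ do not depend on the order of the letters.

Let $\Sigma\subset\PP$ be a finite nonempty set of very general points, and let a bar denote restriction to $X\times\Sigma$. By Proposition \ref{finite}, $G=\bar K$ is a connected linear algebraic group, equal to $\bar H_d$ for large $d$. The matrices $\bar g_a$ normalize $G$ and commute modulo $G$, and $\bar L_a(x)\in G\bar g_a$.

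Think of $z=(z_0,\dots,z_k)\in X^{k+1}$ as the values of a solution at $n,n-e_c,\dots,n-ke_c$, and of $\chi\in G$ as a potential at $n$. The backward shifts of these data are the maps $X^{k+1}\times G\dashrightarrow X^k\times G$ given by
\[
\tau_0(z,\chi)=(z_0,\dots,z_{k-1},\chi),\qquad
\tau_a(z,\chi)=\big(z^a,\ \bar L_a(z_0)^{-1}\chi\,\bar g_a\big).
\]
Here $z^a=(z^a_0,\dots,z^a_{k-1})$, where $z^c_j=z_{j+1}$, and $z_j=f_{ac}(z_{j+1},z^a_j)$ for $a\ne c$.

\begin{theorem}\label{main}
For every three-point map one can choose $\Sigma$, $k$, graded spaces $E,\hat E$ and birational maps
\[
\Phi:X^k\times G\dashrightarrow E,\qquad\hat\Phi:X^{k+1}\times G\dashrightarrow\hat E
\]
with the following properties.
\begin{enumerate}
\item Right translations of $\chi$ become regular actions of $G$ on $E$ and $\hat E$ by triangular maps.
\item The maps $T_0=\Phi\tau_0\hat\Phi^{-1}$ and $T_a=\Phi\tau_a\hat\Phi^{-1}$, $a\in A$, are triangular with surjective diagonal blocks.
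\item For $a\ne b$, the map $(T_a,T_b):\hat E\to E\oplus E$ has injective diagonal blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces $E$ and $\hat E$ will be double coset spaces of the nilpotent group $N=\{h\in K:\bar h=1\}$.

\smallskip
\emph{Step 1. Choice of $\Sigma$.}
The $F$-Lie algebra $\fw$ is spanned by the Lie algebra of some $U_d$, so it is nilpotent. Let $\fw=\fw^1\supset\dots\supset\fw^{r+1}=0$ be its lower central series. Every $\theta_g$ with $g\in M_\ba$ is $F$-linear and injective, so it maps each $\fw^i$ onto itself. Apply Lemma \ref{filt} with $\theta=\theta_{g_c}$ to
\[
W^i=(\fu\cap\fw^i)/(\fu\cap\fw^{i+1}).
\]
Fix an $F$-basis of $\fw$ adapted to the series. At a very general $s$, an element of $\fu$ vanishes on the fibre if and only if its coordinates vanish at $s$. The spaces $W^i_{\rm tor}$ are finite-dimensional. So we can choose $\Sigma$ such that no nonzero element of any $W^i_{\rm tor}$ has coordinates that all vanish on $\Sigma$.

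We have $N\subset U$, so $N=\exp\fn$ for its Lie algebra $\fn$. Put
\[
N_d=N\cap H_d,\qquad \fn^i=\fn\cap\fw^i,\qquad V^i=\fn^i/\fn^{i+1}\subset W^i .
\]
Then $[\fn,\fn^i]\subset\fn^{i+1}$, and $V^i_{\rm tor}=0$ by the choice of $\Sigma$. For $g\in M_\ba$ the map $\theta_g$ is injective on $V^i$. Since $\bar g$ normalizes $G$, we also have
\begin{equation}\label{sat}
K=\theta_g(K)N,\qquad\theta_gK\cap N=\theta_gN,\qquad\theta_g\fk\cap\fn^i=\theta_g\fn^i .
\end{equation}
Any other element of $M_\ba$ is therefore $hg\nu$ with $h\in K$ and $\nu\in N$. As $N$ acts trivially on $V^i$, the subspace $V^i(\ba)=\theta_gV^i$ does not depend on $g$.

By Lemma \ref{filt} there are $d_0,k_0$ such that, for all $d\ge d_0$, all $i$ and all $a\in A$, we have $\bar H_d=G$ and
\begin{equation}\label{stable}
\theta_{g_a}:V^i/V^i_d\xrightarrow{\ \sim\ }V^i/V^i_{d+1},\qquad
V^i_d\cap V^i(c^e)=0\ \text{ for }e\ge d+k_0 .
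\end{equation}

\smallskip
\emph{Step 2. Two directions.}
We claim that for $a\neq b$
\begin{equation}\label{crt}
V^i(a)\cap V^i(b)=V^i(ab).
\end{equation}
Take generic $x,y$, let $g$ be the common value in \eqref{lax}, and put $\theta'=\theta_{L_a(x)}$ and $\theta''=\theta_{L_b(y)}$. The map $(x,y)\mapsto g$ is birational onto $gH_2$. Varying $y$ moves $g$ in $g\theta'H_1$, and varying $x$ moves it in $g\theta''H_1$. Hence $\fh_2=\theta'\fh_1+\theta''\fh_1$, and \eqref{split} gives $\theta'\fk+\theta''\fk=\fk$.

Let $R$ be one of $\fk,\fn^i,V^i$. The codimension of $\theta_gR$ in $R$ is finite and is the sum of those of $\theta'R$ and $\theta''R$. Also $\theta_gR\subset\theta'R\cap\theta''R$. Thus
\[
\theta'R+\theta''R=R\iff\theta'R\cap\theta''R=\theta_gR .
\]
Both statements hold for $\fk$. The second passes to $\fn^i$ by \eqref{sat}. The first then passes to the quotient $V^i$, and this proves \eqref{crt}.

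\smallskip
\emph{Step 3. Coordinates on double cosets.}
Let $g\in M_\ba$, and let $D\ge d_0$ satisfy $V^i(\ba)\cap V^i_D=0$ for all $i$. By \eqref{sat}, the map $\nu\mapsto g\nu$ identifies $\theta_gN\backslash N/N_D$ with
\[
E(\ba,D)=K\backslash M_\ba/N_D .
\]
Choose finite-dimensional subspaces $E^i\subset\fn^i$ that map isomorphically onto $V^i/(V^i(\ba)\oplus V^i_D)$. Every $\nu\in N$ has a unique factorization
\[
\nu=\nu'\exp(w^1)\cdots\exp(w^r)\,\nu'',\qquad\nu'\in\theta_gN,\quad w^i\in E^i,\quad\nu''\in N_D .
\]
Indeed, suppose that the factors have been determined modulo $N^i=\exp\fn^i$. The error lies in $N^i$ and is central modulo $N^{i+1}$. Its class in $V^i=V^i(\ba)\oplus E^i\oplus V^i_D$ splits uniquely, and this determines the factors modulo $N^{i+1}$. So $E(\ba,D)$ is identified with $\bigoplus E^i$.

The recursion uses only linear maps and the Campbell--Hausdorff formula, so $w$ is polynomial on each $N_d$. It shows that $w^i$ depends only on $\nu$ modulo $N^{i+1}$. It also shows that multiplying $\nu$ by $\exp\xi$, $\xi\in\fn^i$, adds the class of $\xi$ to $w^i$. We conclude:
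\begin{itemize}
\item[$(*)$] A map between two such double coset spaces that is induced by $\nu\mapsto\nu_0\theta_h(\nu)$, with $\nu_0\in N$ and $h\in M_\bb$, is triangular. Its diagonal blocks are induced by $\theta_h$.
\end{itemize}
This covers a change of $g$ or of the $E^i$. It also covers right multiplication by $h$, because $Kg\nu h=Kgh\,\theta_h(\nu)$.

For large $d$, the coordinates of $KghN_D$ are regular functions of $h\in H_d$. Indeed, their pull-backs under the smooth surjection $\theta_g(H_{d_0})\times N_d\to H_d$ are polynomials on $N_d$. In particular $G=H_D/N_D$ acts regularly on $E(\ba,D)$ from the right, by triangular maps.

\smallskip
\emph{Step 4. The substitution.}
Let $k\ge k_0+2$. Call a word \emph{$k$-admissible} if it consists of $c^{k+d}$, with $d\ge d_0$, and at most two further letters. Write such a word as $\ba=c^k\bb$ and put $D=|\bb|$. Since $V^i(\ba)\subset V^i(c^{k+d})$, Step 3 applies by \eqref{stable}.

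Let $g\in M_\ba$. For generic $z\in X^k$ and any $\chi\in G$ there is $\Psi\in L_{c^k}(z)S_\bb$ with $\bar\Psi=\chi\bar g$, and it is unique up to right multiplication by $N_D$. Define the rational map
\[
\Phi_{\ba,g}(z,\chi)=K\Psi N_D\in E(\ba,D).
\]

This map is generically injective. Suppose that $\Psi'=h\Psi\nu$ with $\Psi,\Psi'\in S_\ba$, $h\in K$ and $\nu\in N_D$. Then $\theta_\Psi(h)\in H_{|\ba|}$, so $h=1$ by \eqref{split}. Hence $\chi'=\chi$. The product map $S_{c^k}\times S_\bb\to S_\ba$ is injective, again by \eqref{split}, so $z'=z$. By \eqref{split} and \eqref{sat},
\[
\dim E(\ba,D)=\dim\fk/\theta_g\fk-\dim N_D=m|\ba|-(mD-\dim G)=mk+\dim G .
\]
Thus $\Phi_{\ba,g}$ is birational. It carries right translations of $\chi$ to the action of Step 3, twisted by $\theta_{\bar g}$. A change of $g$ composes it with such a translation.

If $\ba a$ is also $k$-admissible, then $\Phi_{\ba a,gg_a}$ is $\Phi_{\ba,g}$ followed by right multiplication by $g_a$. By $(*)$ the latter map is triangular, with diagonal blocks
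\[
\theta_{g_a}:V^i/(V^i(\ba)+V^i_D)\to V^i/(V^i(\ba a)+V^i_{D+1}),
\]
and these are bijective by \eqref{stable}. Every $k$-admissible word arises from $c^{k+d_0}$ by adding letters. Hence, for fixed $k$, all the maps $\Phi_{\ba,g}$ differ by triangular isomorphisms.

Let $\Phi$ be one of them, and let $\hat\Phi$ be one of them for $k+1$. Then (1) holds, and (2) and (3) may be checked with any admissible words.

\smallskip
\emph{Step 5. The shifts.}
Put $\ba=c^{k+1+d_0}$. The map $\tau_0$ corresponds to the projection $E(\ba,d_0)\to E(\ba,d_0+1)$. By $(*)$ it is triangular with surjective diagonal blocks.

Now let $a\ne b$, $D=d_0+2$ and $g\in M_{ab\ba}$. Since $g_a^{-1}Kg_a\subset K$, the map
\[
\rho_a:E(ab\ba,D)\to E(b\ba,D),\qquad K\Psi N_D\mapsto Kg_a^{-1}\Psi N_D,
\]
is well defined. A generic $\Psi$ in the definition of $\Phi_{ab\ba,g}$ equals $L_{c^{k+1}}(z)L_a(x)\Psi'$ with $\Psi'\in S_{bc^{d_0}}$. Repeated use of \eqref{lax}, which is not needed if $a=c$, gives
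\[
\Psi=L_a(z_0)L_{c^k}(z^a)L_c(x')\Psi'
\]
for some $x'\in X$. As $g_a^{-1}L_a(z_0)\in K$, it follows that
\[
\rho_a\circ\Phi_{ab\ba,g}=\Phi_{b\ba,\,g_a^{-1}g}\circ\tau_a .
\]
In the coordinates given by $g$ and $g_a^{-1}g$, the map $\rho_a$ is induced by $\nu\mapsto\nu$. So it is triangular, and its diagonal blocks are the natural surjections. This proves (2).

The same holds for $\rho_b$. Both $V^i(a\ba)$ and $V^i(b\ba)$ lie in $V^i(\ba)$, which meets $V^i_D$ trivially. Applying $\theta_{g_c}^{|\ba|}$ to \eqref{crt}, we get
\[
\big(V^i(a\ba)+V^i_D\big)\cap\big(V^i(b\ba)+V^i_D\big)=V^i(ab\ba)+V^i_D .
\]
This is (3).
\end{proof}

\subsection{Maps with one component}

For $m=1$ the groups above give an explicit list.

\begin{theorem}\label{scalar}
Up to a constant M\"obius transformation of the fields, the three-point maps with $m=1$ are exactly
\begin{align*}
(u+p)(y+q)&=(u+q)(x+p),\tag{$B$}\\
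(P-Q)u&=py-qx,\tag{$L_I$}\\
(p-q)u&=py-qx+P-Q.\tag{$L_{II}$}
\end{align*}
Here $p,P$ are the values at $a$, and $q,Q$ the values at $b$, of two rational functions on $\PP$. In $(B)$ and $(L_{II})$ the function $p$ is nonconstant. In $(L_I)$ the function $P$ is nonconstant and $p\ne0$.
\end{theorem}

\begin{proof}
The Lax operators lie in $PGL_2(F)$. The algebra $\fw\subset\mathfrak{sl}_2(F)$ is nilpotent, and it is nonzero because $N\ne1$. So it is spanned by the generator of an additive group, and $\fw=F\partial_t$ in a suitable M\"obius coordinate $t$ over $F$. The Lax operators normalize $\fw$, so they are affine in $t$.

The group $H_1$ is multiplicative or additive. After an affine change of $t$ it acts by $t\mapsto\xi t$ or by $t\mapsto t+\xi$. Take $g_a=L_a(x_0)$ for a fixed generic $x_0$, and write it as $t\mapsto\lambda_at+\mu_a$. Then $L_a(x)=g_a\,\xi_a(x)$, where the birational map $\xi_a:X\dashrightarrow H_1$ is a M\"obius function.

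In the multiplicative case, the coefficient of $t$ in \eqref{lax} gives
\[
\xi_a(u)/\xi_b(u)=\xi_a(x)/\xi_b(y).
\]
The left side must have degree one in $u$. So $\xi_a$ and $\xi_b$ share their zero or their pole, and since $\PP^2$ is irreducible this point is constant. Move it to $\infty$, and invert all $\xi_a$ if it is a zero. Then $\xi_a(x)$ is proportional to $x+p$, and we obtain $(B)$. Its compatibility is checked in \cite{KN}.

In the additive case, \eqref{lax} gives
\[
\xi_a(x)-\xi_b(y)=\xi_a(u)/\lambda_b-\xi_b(u)/\lambda_a+\text{const}.
\]
The right side must have degree one in $u$, so the $\xi_a$ have a common pole. Moving it to $\infty$ makes $f$ affine.

Fix a generic third parameter $c$. On a cube, the $(a,c)$ equation at the top vertex can be written as $\phi_{ab}=p_a\phi_{bc}-P_a\phi_{abc}+R_a$, with coefficients rational in $a$. Comparing it with the $(b,c)$ equation, we find
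\[
(P_a-P_b)u=p_ay-p_bx+R_a-R_b .
\]
For three generic parameters $a,b,c$, such a system is compatible if and only if the cyclic sum of $(P_b-P_c)(p_a\phi_{bc}+R_a)$ vanishes. After $\phi_{ab},\phi_{bc},\phi_{ca}$ are substituted, this condition reads
\[
\sum_{\rm cyclic}R_a\big((p_b-P_b)-(p_c-P_c)\big)=0 .
\]
It says that the functions $1,R,p-P$ are linearly dependent. If $p-P$ is constant we obtain $(L_{II})$. Otherwise a translation of the field removes $R$ and gives $(L_I)$.
\end{proof}

We add some comments on the two theorems.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The idempotent maps of Theorem \ref{scalar} are $(B)$ and $(p-q)u=py-qx$. They are $Q_I$ and $Q_{III}$ of \cite{KN}, after the changes $x\mapsto x+P$ and $x\mapsto x/p$ respectively. The map $Q_{II}$ is defined by $pu-P=qv-Q$ and $u+y=v+x$. The change $x\mapsto x+P/p$, applied in each direction, turns it into $Q_{III}$. So the three maps of \cite{KN} form two M\"obius classes rather than three. These two are distinct, because $H_1$ is multiplicative for one and additive for the other.

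\item The condition $u=v$ is only a normalization. Consider any parametric $3D$-compatible map with birational companion whose image has the least possible dimension $m$. Then $v$ is algebraic over $\C(u)$ and lies in $\C(u,y)$. Hence $v=\sigma_{ab}(u)$ with $\sigma_{ab}$ rational, and by symmetry birational. At the top vertex of the cube we get $\sigma_{ac}=\sigma_{bc}\sigma_{ab}$. For fixed generic $c$, the change $x\mapsto\sigma_{ac}(x)$ then gives $u=v$.

\item The system \eqref{two} is compatible. With $t=1/p$, it says that a backward shift sends $(\alpha,\beta)$ to $(\alpha+t\alpha',\,\beta+t\alpha^2+t^2\beta')$, where $\alpha',\beta'$ do not depend on the direction. Impose the same rule on $(\alpha',\beta')$, with new variables $\alpha'',\beta''$. Two shifts then give $\alpha+(t_1+t_2)\alpha'+t_1t_2\alpha''$ and
\[
\beta+(t_1+t_2)(\alpha^2+t_1t_2\alpha'^2)+2t_1t_2\alpha\alpha'+(t_1^2+t_2^2)\beta'+t_1^2t_2^2\beta'' .
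\]
Both are symmetric in $t_1,t_2$, and the six variables produce arbitrary initial data on a generic cube.

For this system $N$ cannot be abelian. In the coordinates $\alpha$ and $\gamma=\beta+\alpha^2/(2s)$, the operator $L_p(0,0)$ is diagonal, with entries $p/(p-s)$ and $p^2/(p^2-s^2)$. The algebra $\fh_1$ is spanned by $s\partial_\alpha+\alpha\partial_\gamma$ and $s^2\partial_\gamma$. By \eqref{split}, $\fk$ consists of the fields
\[
s\,h(s)\,\partial_\alpha+\big(h(-s)\alpha+s^2l(s^2)\big)\partial_\gamma,\qquad h,l\in\C[s].
\]
Two of them with $h_1\neq0$ commute only if $h_2/h_1$ is even. So $\fk$ has no abelian subalgebra of finite codimension.

\item For $m\ge2$, Theorem \ref{main} describes the structure of the maps and does not give a finite list. We do not claim that $G$ and $k$ are minimal.
\end{enumerate}

\section{Discrete integrable systems on the triangular lattice}\label{sec3}

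\subsection{The Cole--Hopf substitution}

A three-point map defines the system
\begin{equation}\label{lattice}
\phi_n=f_{ab}(\phi_{n-e_b},\phi_{n-e_a}),\qquad n\in\Z^A,\quad a\ne b\in A .
\end{equation}
For two directions it lives on the triangles of one colour in the lattice $Q(A_2)$, as in \cite{KN}. We call a solution generic if, at every site, its values lie in the dense open sets on which the rational maps and identities above are valid.

For a generic solution, \eqref{lax} shows that the equations $\psi_n=\bar L_a(\phi_n)\psi_{n-e_a}$ are solvable with any $\psi_0\in G$. Let $\gamma_n=\prod_a\bar g_a^{\,n_a}$, with the factors in a fixed order, and put
\[
\chi_n=\psi_n\gamma_n^{-1}\in G,\qquad\kappa_{n,a}=\bar g_a^{-1}\gamma_n\gamma_{n-e_a}^{-1}\in G .
\]
The $\kappa_{n,a}$ do not depend on the solution. The Cole--Hopf substitution is
\[
w_n=\Phi(\phi_n,\dots,\phi_{n-(k-1)e_c},\chi_n),\qquad
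\hat w_n=\hat\Phi(\phi_n,\dots,\phi_{n-ke_c},\chi_n).
\]

\begin{theorem}\label{lat}
This substitution identifies the generic solutions of \eqref{lattice}, together with their potentials, with the generic solutions of the triangular system
\begin{equation}\label{tri}
w_n=T_0\hat w_n,\qquad w_{n-e_a}=(T_a\hat w_n)\cdot\kappa_{n,a}\quad(a\in A).
\end{equation}
There are triangular maps $\Theta_{ab}:E\oplus E\to E$ such that every solution of \eqref{tri} satisfies
\begin{equation}\label{tri3}
w_n=\Theta_{ab}\big(w_{n-e_a}\cdot\kappa_{n,a}^{-1},\ w_{n-e_b}\cdot\kappa_{n,b}^{-1}\big).
\end{equation}
If $f_{ab}(x,x)=x$ for all distinct $a,b\in A$, the $g_a$ can be chosen so that all $\kappa_{n,a}=1$. The system then has constant coefficients.
\end{theorem}

\begin{proof}
The equation for $\psi$ is equivalent to $\chi_{n-e_a}=\bar L_a(\phi_n)^{-1}\chi_n\bar g_a\,\kappa_{n,a}$. Hence \eqref{tri} follows from Theorem \ref{main}.

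Conversely, apply $\hat\Phi^{-1}$ to a generic solution of \eqref{tri}, and let $\phi_n$ be the first entry. The equations with $T_0$ and $T_c$ show that the other entries of $z$ are the $\phi_{n-je_c}$. The equations with $T_a$ give the $(a,c)$ equations of \eqref{lattice} and the equations for the potential. The $(a,b)$ equation at $n$ follows from the $(a,c)$ and $(b,c)$ equations by compatibility.

For $\Theta_{ab}$, compose a triangular left inverse of $(T_a,T_b)$ with $T_0$. In the idempotent case take $g_a=L_a(x_0)$ with $x_0$ generic. These elements commute by \eqref{lax}.
\end{proof}

\subsection{An initial value problem}

Take $A=\{a,b\}$ and prescribe $\phi$ on the line $n_a+n_b=0$. On the line $n_a+n_b=t>0$, each $\phi_n$ is a rational function of $t+1$ initial values.

\begin{cor}\label{degree}
The degree of this function is at most $Ct$, with $C$ independent of $t$. In particular the algebraic entropy \cite{BV} vanishes.
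\end{cor}

\begin{proof}
Let $t\ge k$. By \eqref{tri3}, $w_n$ is determined by at most $t$ values of $w$ on the line $n_a+n_b=k-1$. Normalize $\chi=1$ at one of these sites. At the others, $\chi$ is a product of constant matrices and of $O(t)$ matrices $\bar L_a^{\pm1},\bar L_b^{\pm1}$. Each of these has bounded degree in the initial values. We have $\Phi(z,\chi)=\Phi(z,1)\cdot\chi$, and the action of $G$ is regular. So these values of $w$ have a common denominator and numerators of degree $O(t)$.

The maps in \eqref{tri3} are triangular of degree at most some fixed $\delta$. By induction on $i$, the $i$-th block of $w_n$ is a polynomial of degree at most $\delta^{i-1}$ in those values, for every $t$. Finally, $\phi_n$ is a fixed rational function of $w_n$.
\end{proof}

The continuous parameter cannot be replaced by a finite set. Let $B_1=0$, $B_2=1$ and $B_3=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. These matrices commute and their differences lie in $GL_2(\Z)$. Hence
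\[
(B_i-B_j)\log\phi_{ij}=\log\phi_j-\log\phi_i
\]
defines three compatible monomial equations on $(\C^*)^2$ with birational companions. One of them is $\phi_{12}=\phi_1/\phi_2$, whose degrees grow exponentially.

\appendix

\section{Proof of Proposition \ref{groups}}\label{appA}

We use the Zariski topology of the Cremona group, which is the finest topology in which all algebraic families are continuous. Translations and inversion are homeomorphisms, and the maps of degree at most $\delta$ form a closed set \cite[\S2.1 and Corollary 2.8]{BF}. A closed subgroup of bounded degree is an algebraic group, and the algebraic families in it are the morphisms to it \cite[Corollary 2.18]{BF}.

Let $|\ba|=d$ and let $\bb$ be a generic word of length $d$. Give the horizontal steps of the square $[0,d]^2$ the letters of $\ba$, and the vertical steps those of $\bb$, both read from right to left. Prescribe values $x$ at the points $(i,0)$ and $y$ at the points $(0,j)$, for $1\le i,j\le d$, and fill the square using $f$. Let $x'$ and $y'$ be the values at the points $(i,d)$ and $(d,j)$. By \eqref{lax},
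\begin{equation}\label{square}
L_\ba(x)L_\bb(y)^{-1}=L_\bb(y')^{-1}L_\ba(x').
\end{equation}
By Definition \ref{def1}(1), applied row by row, $x\mapsto x'$ is birational for generic $y$. Likewise $y\mapsto y'$ is birational for generic $x$. Moreover $x'$ and $y'$ determine each other birationally, since each of them determines all the values with $i+j>d$. So the right side of \eqref{square} depends on $x'$ alone.

Taking closures, we see that $S_\ba L_\bb(y)^{-1}$ does not depend on the generic point $y$. Let
\[
H(\ba)=\{h:S_\ba h=S_\ba\}.
\]
This group is the intersection of the closed set $\bigcap_{g\in S_\ba}g^{-1}S_\ba$ with its inverse. It is closed and has bounded degree, so it is algebraic. We have just shown that $S_\bb\subset L_\bb(y)H(\ba)$. Since $L_\bb(y)H(\bb)\subset S_\bb$, we get $H(\bb)\subset H(\ba)$.

By symmetry $H(\ba)=H(\bb)$, and $S_\ba$ is a single coset of this group. Any two words $\ba$ of length $d$ can be compared with the same $\bb$. So the group depends only on $d$, and we call it $H_d$. It is connected because $S_\ba$ is irreducible.

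Let $s_j$ be the parameter of the $j$-th vertical step, and let $y_j,y_j'$ be the values at height $j$ on the two sides. Put $\Lambda_j=L_{s_j}(y_j)\cdots L_{s_1}(y_1)$, and define $\Lambda_j'$ from $y'$ in the same way. By \eqref{lax}, the product of the Lax operators along row $j$ is $\Lambda'_jL_\ba(x)\Lambda_j^{-1}$. This product sends $(y_{j+1},s_{j+1})$ to $(y'_{j+1},s_{j+1})$.

The points $\eta_{j+1}=\Lambda_j^{-1}(y_{j+1},s_{j+1})$, $0\le j<d$, form a generic point of $(X\times\PP)^d$, and
\[
(y'_{j+1},s_{j+1})=\Lambda_j'\,L_\ba(x)\,\eta_{j+1}.
\]
So the $d$ points $L_\ba(x)\eta_j$ determine $y'$ recursively, and then $x'$ and $x$. Hence $L_\ba$ is generically injective, and therefore birational onto $S_\ba$. It also follows that the generic orbits have dimension $md$. Finally, $H_d$ is a rational variety, so it is a linear group. \qed

\section{Proof of Proposition \ref{finite}}\label{appB}

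\emph{Step 1. Unipotent radicals.}
A torus that acts faithfully by birational maps acts freely at a generic point. The orbits of a torus in $H_d$ lie in the fibres, so the torus has dimension at most $m$. This is the essential use of the continuous parameter.

It follows that the connected reductive subgroups of all the $H_d$ have bounded dimension. Let $G_0$ be one of largest dimension. For large $d$ it is a Levi subgroup of $H_d$. Let $g\in S_a$. Both $H_d$ and $\theta_gH_d$ contain a reductive subgroup of dimension $\dim G_0$, so both map onto $H_{d+1}/U_{d+1}$. Their unipotent radicals therefore map to the identity, that is,
\[
U_d\subset U_{d+1},\qquad\theta_gU_d\subset U_{d+1}.
\]
Also $U$ is normal in $K$ and $U\cap H_d=U_d$. Write $\fu_d$ for the Lie algebra of $U_d$. By Lemma \ref{filt}, for large $d$,
\begin{equation}\label{gen}
\fu_{d+1}=\fu_d+\theta_g\fu_d .
\end{equation}

Let $s$ be very general. A generic element of $H_d$ restricts to a birational map of the fibre over $s$. Every element is a product of two generic ones, so it does too, and then so do the elements of $S_a$ for $a\in A$. A maximal torus of $G_0$ acts faithfully on the fibre. So the kernel of the restriction of $H_d$ is a closed normal subgroup without nontrivial semisimple elements. It is unipotent and lies in $U_d$.

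\smallskip
\emph{Step 2. An affine model of the fibre.}
By Proposition \ref{groups}, the generic orbits of $U_d$ on $(X\times\PP)^d$ have dimension at least $md-\dim G_0$. This exceeds $(m-1)d$ for large $d$, so $U_d$ has a dense orbit in a generic fibre. From now on we replace all groups by their restrictions to the fibre over $s$.

The group $H_d$ acts regularly on some birational model of the fibre \cite{Weil}. Let $Y$ be the dense orbit of $U_d$ in this model. It is $H_d$-stable, and it is affine because $U_d$ is unipotent. Orbits of unipotent groups on affine varieties are closed \cite{Ros}, so such a group is transitive as soon as it has a dense orbit. Also, an equivariant birational map between homogeneous spaces is an isomorphism. Applying these facts to $U_d\subset U_{d+1}$ and $\theta_gU_d\subset U_{d+1}$, we see that $Y$ does not depend on $d$ and that every $g\in S_a$ is an automorphism of $Y$.

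\smallskip
\emph{Step 3. The chain $U_d$ is stationary on $Y$.}
We use only that the $U_d$ are transitive unipotent groups, that $\theta_gU_d\subset U_{d+1}$, and \eqref{gen}. We argue by induction on $\dim Y$. The case of a point is trivial.

Let $J\subset U_d$ be the stabilizer of a point. The centralizer of $U_d$ in $\operatorname{Aut}Y$ is isomorphic to the quotient by $J$ of the normalizer of $J$. It is a nontrivial unipotent group, and it acts freely. These centralizers decrease with $d$, so they stabilize at a nontrivial group $C$. We have $gCg^{-1}\subset C$, and equality follows by dimension.

Let $Z$ be the centre of $C$. It is a nontrivial vector group, with Lie algebra $\mathfrak z$. The hypotheses pass to the homogeneous space $Y'=Y/Z$. By induction, the image $\fu'$ of $\fu$ on $Y'$ is finite-dimensional.

Let $O_j(Y')$ be the space of regular functions on $Y'$ that are killed by every product of $j$ elements of $\fu'$. By transitivity, such a function is determined by a jet of bounded order at one point, so $O_j(Y')$ is finite-dimensional. These spaces are $g$-stable. By unipotence they exhaust the ring $\mathcal O(Y')$ of regular functions.

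An element of $\fu$ that acts trivially on $Y'$ is tangent to the $Z$-orbits and commutes with $Z$. So it lies in $\mathcal O(Y')\otimes\mathfrak z$. Choose $d$ so large that \eqref{gen} holds from $d$ on and $\fu_d$ maps onto $\fu'$. Then, for some $j$,
\[
\fu_{d+1}\subset\fu_d+O_j(Y')\otimes\mathfrak z .
\]
The right side is finite-dimensional and $\theta_g$-stable. By \eqref{gen} it contains $\fu$, and the induction is complete.

\smallskip
\emph{Step 4. Conclusion.}
For very general $s$ and all $d$, the dimension of $F\fu_d$ over $F$ equals the dimension of the restriction of $\fu_d$ to the fibre. By Step 3 it is bounded, which proves (1).

The group $K$ and the elements of $S_a$ normalize the restriction of $\fu$. So they preserve the finite-dimensional spaces $O_j(Y)$. For large $j$ this space generates $\mathcal O(Y)$, and it is the representation required in (2). \qed

\end{document}
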